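\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\df}{df}

\begin{document}

\title{Six-flows of signed graphs without six disjoint unbalanced circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet's conjecture asks for a nowhere-zero $6$-flow in every flow-admissible signed graph. We prove it for all signed graphs without six vertex-disjoint unbalanced circuits, with no assumption on connectivity or degrees. Hence it holds for signed graphs with at most five negative edges, and for the signed graphs defined by embeddings in surfaces with at most five crosscaps. More generally, a counterexample must contain six disjoint connected unbalanced induced subgraphs, each joined to the rest of the graph by at most four edges. This extends both the theorem on signed graphs without long barbells and the theorem on cyclically $5$-edge-connected cubic signed graphs.
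\end{abstract}

\section{Introduction}

Motivated by graphs on nonorientable surfaces, Bouchet~\cite{Bouchet} conjectured that {\em a signed graph with a nowhere-zero integer flow has a nowhere-zero $6$-flow}. His bound of $216$ was lowered to $30$ by Z\'yka~\cite{Zyka}, to $11$ by DeVos et al.~\cite{DLLLZZ}, to $9$ by Han et al.~\cite{HLLZ}, and to $8$ by Echeverr\'ia and Henderschedt~\cite{EH}. The last result contains the bounds of Li et al.~\cite{LLLZZ} for $3$-edge-colorable cubic signed graphs and of DeVos, Nurse and \v S\'amal~\cite{DNS} for $3$-edge-connected signed graphs.

The conjectured value $6$ has been reached for $4$-edge-connected graphs~\cite{RZ}, series-parallel graphs~\cite{KR} and cyclically $5$-edge-connected cubic graphs~\cite{Nurse}, among other classes. A second line of work leaves the underlying graph arbitrary and restricts the signature. The balanced case is Seymour's $6$-flow theorem~\cite{Seymour}. The conjecture is also known for two negative edges~\cite{WLZZ}, for three negative edges~\cite{LLZ}, and for signed graphs without long barbells~\cite{LLSSZ}. For a connected graph, the last condition says that no two unbalanced circuits are vertex-disjoint. We allow five disjoint unbalanced circuits.

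\begin{theorem}\label{THM:main}
Every flow-admissible signed graph without six pairwise vertex-disjoint unbalanced circuits admits a nowhere-zero $6$-flow.
\end{theorem}

An embedding of a graph in a surface defines a signature, unique up to switching, whose unbalanced circuits are the one-sided circuits. This is the setting in which the conjecture arose.

\begin{corollary}\label{COR}
A flow-admissible signed graph admits a nowhere-zero $6$-flow if

(1) it has at most five negative edges or, more generally, it can be made balanced by deleting at most five vertices; or

(2) its signature is defined by an embedding in a nonorientable surface with at most five crosscaps.
\end{corollary}

The flow number $6$ is best possible already in the projective plane~\cite{Bouchet}. Theorem~\ref{THM:main} is a consequence of a stronger statement, in which only the unbalanced circuits lying behind small edge-cuts are counted. Call a vertex set $X$ a {\em pocket} if it induces a connected unbalanced subgraph and at most four edges leave it.

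\begin{theorem}\label{THM:pocket}
Every flow-admissible signed graph without six pairwise disjoint pockets admits a nowhere-zero $6$-flow.
\end{theorem}

A cyclically $5$-edge-connected cubic graph has no two disjoint pockets, so Theorem~\ref{THM:pocket} contains the theorem of Nurse~\cite{Nurse} as well as that of Lu et al.~\cite{LLSSZ}. It does not settle Bouchet's conjecture, which remains open for signed graphs with six or more disjoint pockets.

The proof converts a $\Z_6$-flow into an integer flow. The use of matching theory for this conversion is due to Nurse~\cite{Nurse}. Echeverr\'ia and Henderschedt~\cite{EH} developed it by means of Tutte's factor theorem, with prescribed values on cut edges and with the values $\pm7$ allowed. When $\pm7$ is forbidden, each pocket carries a defect of $0$, $2$ or $4$, and the conversion succeeds if disjoint pockets have total defect less than $12$. An arbitrary $\Z_6$-flow of the right parity therefore handles two pockets. To reach five, we construct a $\Z_6$-flow in which the pockets of defect $4$, which lie behind bridges and $2$-edge-cuts, are under control.

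Section~\ref{SEC:notation} fixes the notation, Section~\ref{SEC:lemma} contains the lemmas, and the results above are proved in Section~\ref{SEC:proof}.

\section{Notation and Terminology}\label{SEC:notation}

Graphs are finite, and loops and parallel edges are allowed. Each edge consists of two half edges. A {\em signed graph} $(G,\sigma)$ has a sign $\sigma(e)\in\{\pm1\}$ on each edge, and we usually write $G$ for it. A circuit is {\em unbalanced} if it has an odd number of negative edges, and a signed graph is {\em balanced} if it has no such circuit. {\em Switching} a vertex changes the signs of the nonloop edges at that vertex. A balanced signed graph can be switched to be all-positive. A {\em digon} is a circuit of length two.

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$. The half edges of $\delta(X)$ that are incident with $X$ are the {\em legs} of $X$. We call $X$ connected, $2$-edge-connected or balanced when $G[X]$ is. In a $2$-edge-connected graph of maximum degree three, any two elements (vertices or edges) lie on a common circuit.

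It is convenient to record a flow by the amount that leaves a vertex along each half edge.

\begin{definition}
Let $A$ be an abelian group. An {\em $A$-flow on $X$} is a map $f$ from the half edges incident with $X$ to $A$ such that

{\rm (F1)} $f(h')=-\sigma(e)f(h)$ for each edge $e$ of $G[X]$ with half edges $h,h'$;

{\rm (F2)} the values at each vertex of $X$ sum to zero.

\noindent
Its {\em boundary} is its restriction to the legs. An integer flow with all values in $\{\pm1,\dots,\pm5\}$ is a {\em $6$-NZF}. A $\Z_6$-flow with no value zero is a {\em modular flow}.
\end{definition}

For $X=V(G)$ these are the usual notions of flow. Switching a vertex negates the values at that vertex. We say that $X$ {\em realizes} a vector $\beta$ if it has a $6$-NZF with boundary $\beta$.

The values on the legs sum to $-2$ times the sum of the values of the negative edges in $G[X]$. In particular they sum to zero if $G[X]$ is all-positive, and the number of odd legs is always even. The {\em parity} $p(\phi)\in\{0,1\}$ of a modular flow $\phi$ on $X$ is the number, modulo $2$, of negative edges of $G[X]$ with odd value.

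A signed graph is {\em flow-admissible} if it has an integer flow with no value zero. We use two consequences of Bouchet's characterization of this property.

\begin{lemma}{\rm (Bouchet~\cite{Bouchet})}\label{LE:adm}
Let $G$ be a connected signed graph. If $G$ is flow-admissible, then both sides of every bridge are unbalanced. If every component of $G-e$ is unbalanced for every edge $e$, then $G$ is flow-admissible.
\end{lemma}

\section{Lemmas}\label{SEC:lemma}

All our modular flows are built from the following theorem, in which $\Z_2\times\Z_3$ is identified with $\Z_6$.

\begin{lemma}{\rm (DeVos et al.~\cite[Theorem 1.3]{DLLLZZ})}\label{LE:DeVos}
Every flow-admissible signed graph has a modular flow of parity $0$.
\end{lemma}

The device in the next proof is also used in~\cite{EH}.

\begin{lemma}\label{LE:even}
If $G$ is connected and flow-admissible and $X\subsetneq V(G)$, then there is a modular flow on $X$ in which every leg has value $\pm2$.
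\end{lemma}

\begin{proof}
We may assume that $X$ is nonempty and connected. Complete each leg to an edge that ends at a new vertex with a negative loop, and call the result $H$. Let $e\in E(H)$. A component of $H-e$ with no new loop contains one side of a bridge of $G$, and so is unbalanced. Thus $H$ is flow-admissible. In a modular flow of $H$ the completed legs are bridges, so their values are even and nonzero.
\end{proof}

Consider a modular flow on an unbalanced digon with one leg at each vertex. Let $x$ and $y$ be the values of the positive and the negative edge at the first vertex. The legs then have values $-x-y$ and $x-y$. If both are $\pm2$, then $2x=0$ or $2y=0$. Hence
\begin{equation}\label{EQ:digon}
\text{if both legs are even, then both edges are odd and one has value $3$.}
\end{equation}

\begin{lemma}\label{LE:bridge}
If $G$ is connected and flow-admissible and $X$ has exactly one leg, then $X$ has modular flows of both parities.
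\end{lemma}

\begin{proof}
Take two copies of $G[X]$ and attach their legs to the two vertices of an unbalanced digon. The resulting graph is flow-admissible by Lemma~\ref{LE:adm}, so it has a modular flow of parity $0$. The two attaching edges are bridges and hence even. By (\ref{EQ:digon}) the negative edge of the digon is odd. Therefore the flows on the two copies have different parities.
\end{proof}

We next measure the obstruction to making a modular flow integral. Let $\phi$ be a modular flow on $X$. A {\em lift} is an integer vector $\beta$ on the legs of $X$ that is congruent to $\phi$ modulo $6$. Let $\|\beta\|$ be the sum of the absolute values of its entries, which is an even number.

Extend $\beta$ to an integer function on the half edges at $X$ that is congruent to $\phi$ and satisfies (F1). The sum $s$ of all its values is a multiple of $6$, and
$$s\equiv \sum_h\beta(h)+2p(\phi)\pmod 4 .$$
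Thus $s$ modulo $12$ does not depend on the extension. It is not changed by switching either, since the sum at each vertex is a multiple of $6$.

\begin{definition}
The lift $\beta$ {\em fits} if $s\equiv0\pmod{12}$. If $X$ has a leg, its {\em defect} is
$$\df(X)=\max\bigl(\{0\}\cup\{6-\|\beta\| : \beta \text{ is a lift that does not fit}\}\bigr).$$
The defect of a subset of $X$ refers to the restriction of $\phi$.
\end{definition}

Changing one entry of a lift by $6$ changes whether it fits, and so does passing to a modular flow with the same boundary and the other parity. The boundary of an integer flow congruent to $\phi$ fits. If $X=V(G)$, the empty vector fits exactly when $p(\phi)=0$.

\begin{lemma}\label{LE:defect}
Let $X$ be connected with at least one leg. Then $\df(X)\in\{0,2,4\}$. If $\df(X)>0$, then $X$ is a pocket. If $\df(X)=4$, then $X$ has either one leg, or two legs with values $\pm1$.
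\end{lemma}

\begin{proof}
If $X$ is balanced, switch it to be all-positive. Then $s=\sum_h\beta(h)$, so a lift that does not fit has $\|\beta\|\ge6$. The other statements hold because $\|\beta\|$ is even and no entry of $\beta$ is zero.
\end{proof}

For a multigraph $H$, a function $t:V(H)\to\Z$ and disjoint sets $A,B\subseteq V(H)$, call a component $K$ of $H-A-B$ {\em odd} if $t(K)+e(K,B)$ is odd. Here $e(\cdot,\cdot)$ counts the edges between two sets. With $q$ the number of odd components, put
$$\eta(A,B)=t(A)+\sum_{v\in B}\bigl(d_H(v)-t(v)\bigr)-e(A,B)-q .$$

\begin{lemma}{\rm (Tutte~\cite{Tutte52})}\label{LE:Tutte}
Always $\eta(A,B)\equiv t(V(H))\pmod2$. If $\eta(A,B)\ge0$ for all disjoint $A,B$, then $H$ has a spanning subgraph in which each vertex $v$ has degree $t(v)$.
\end{lemma}

The following lemma is the form of the lifting argument of~\cite{Nurse,EH} that we need.

\begin{lemma}\label{LE:lift}
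Let $\phi$ be a modular flow on a connected set $X$, and let $\beta$ be a lift that fits. Suppose that
$$\|\beta\|+\df(S_1)+\dots+\df(S_k)<12$$
whenever $S_1,\dots,S_k$ $(k\ge0)$ are disjoint connected proper subsets of $X$. Then there is an integer flow on $X$ that is congruent to $\phi$, has boundary $\beta$, and takes values in $\{\pm1,\dots,\pm5\}$ on $G[X]$.
\end{lemma}

\begin{proof}
Form $H$ from $G[X]$ by subdividing each positive edge into two negative edges. Flows on $X$ correspond to flows on $H$, and in $H$ the two halves of an edge have the same value. Let $u(e)\in\{1,\dots,5\}$ represent the value of $\phi$ on the edge $e$ of $H$. Define $t(v)$ so that $6t(v)$ is the sum of the values of $u$ and $\beta$ at $v$. A subdividing vertex has $t(v)=1$, and $t(V(H))$ is even because $\beta$ fits.

Given a spanning subgraph with degrees $t(v)$, subtracting $6$ from $u$ on its edges yields the required flow. By Lemma~\ref{LE:Tutte} it is therefore enough to show that $\eta(A,B)>-2$.

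Removing a subdividing vertex from $A\cup B$ increases $\eta$ by at most $1$, and hence, by parity, does not increase it. So assume $A\cup B\subseteq X$. We may also assume $A\cup B\neq\emptyset$, since $\eta(\emptyset,\emptyset)=0$.

Give an edge from $H-A-B$ to $A$ the weight $u(e)$, and an edge from $H-A-B$ to $B$ the weight $6-u(e)$. In $6(\eta+q)$ such an edge contributes its weight. An edge between $A$ and $B$ contributes zero, an edge inside $A$ or inside $B$ contributes a positive amount, and a leg $h$ at $A\cup B$ contributes at least $-|\beta(h)|$.

For an odd component $K$, let $\beta_K$ have the entry $u(e)$ on each edge to $A$, the entry $u(e)-6$ on each edge to $B$, and the entries of $\beta$ on the legs of $X$ at $K$. The preceding count gives
\begin{equation}\label{EQ:eta}
6\eta(A,B)\ \ge\ -\|\beta\|+\sum_{K\text{ odd}}\bigl(\|\beta_K\|-6\bigr).
\end{equation}
Extend $\beta_K$ by $u$ on the edges of $K$. The sum of all its values is $6t(K)-6e(K,B)\equiv6\pmod{12}$. If $K$ is a single subdividing vertex, this shows $\|\beta_K\|\ge6$.

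Otherwise $S=V(K)\cap X$ is a connected proper subset of $X$. Change the values on edges of $K$ by multiples of $6$ so that the sum at each subdividing vertex of $K$ is zero. The total is unchanged modulo $12$. The legs of $S$ now carry a lift that does not fit and has the same norm as $\beta_K$. Hence $\|\beta_K\|\ge6-\df(S)$. By (\ref{EQ:eta}) and the hypothesis, $6\eta(A,B)>-12$.
\end{proof}

To control a modular flow we prescribe some of its odd edges, in the manner of Seymour~\cite{Seymour}. Let $G$ be connected, cubic and flow-admissible, and let $X\subsetneq V(G)$. A {\em through path} of $X$ is a path of $G[X]$, possibly trivial, together with two distinct legs, one at each end. Let $C$ be a union of vertex-disjoint through paths and circuits of $G[X]$ other than loops.

A {\em background} for $C$ assigns nonzero elements of $\Z_6$ to the half edges at $X$ that are not in $C$. It must satisfy (F1), satisfy (F2) outside $V(C)$, and be even on legs and on half edges at $V(C)$. For a component $P$ of $C$, switch so that $P$ has as few negative edges as possible. The {\em load} $\Delta\in\{0,\pm2\}$ of $P$ is then the sum of the background values at its vertices. A {\em chord} of $P$ is an edge not in $P$ with both ends in $V(P)$. If $P$ is a path, a chord is {\em unbalanced} when it closes an unbalanced circuit with $P$.

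\begin{lemma}\label{LE:background}
A background exists. It may be negated, and its value on a chord, or on a leg at $V(C)$ that is not in $C$, may be chosen freely from $\{\pm2\}$. It extends over a component $P$ of $C$, with odd values and with {\rm (F1)} and {\rm (F2)}, in each of the following cases.

(1) $P$ is a through path with end legs $a,b$. Any odd value of $\phi(a)$ may be prescribed, and then $\phi(b)=-\phi(a)-\Delta$.

(2) $P$ is a balanced circuit with $\Delta=0$.

(3) $P$ is an unbalanced circuit.

\noindent
If a through path has an unbalanced chord, the background can be chosen so that its load is nonzero.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LE:even} to $X\setminus V(C)$, and put $\pm2$ on the remaining edges and legs outside $C$. An odd value on one half edge of $P$ determines odd values along $P$, which gives (1) and (2). In (3) we need an odd value $y$ on the negative edge with $2y+\Delta=0$, and one exists because $\Delta$ is even. Finally, negating the value of an unbalanced chord changes the load by $\pm8\ne0$.
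\end{proof}

\begin{lemma}\label{LE:chord}
Let $Y$ be an unbalanced set with two legs in a cubic signed graph. If every nonempty proper subset of $Y$ has at least three legs, then $Y$ has a through path with an unbalanced chord.
\end{lemma}

\begin{proof}
The legs are at distinct vertices $s,t$. If $|Y|=2$, then $Y$ is an unbalanced digon and the statement is clear. Otherwise $G[Y]+st$ is a $3$-edge-connected cubic graph on at least four vertices, and so it is simple and $3$-connected. By Tutte~\cite{Tutte63}, every edge of a simple $3$-connected graph lies in an induced circuit whose deletion leaves a connected graph. Apply this to $st$. We obtain an $(s,t)$-path $P$ such that $R=G[Y]-V(P)$ is connected and each vertex of $P$ has exactly one neighbor in $R$.

It suffices to find an edge $uv$ of $P$ and a $(u,v)$-path through $R$ that forms an unbalanced circuit with $uv$, since this path can then replace $uv$ in $P$.

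If $R$ is balanced, switch so that $R$ and all edges between $P$ and $R$ are positive. Some edge $uv$ of $P$ is then negative, and it has the required property.

Otherwise let $B$ be a block of $R$ that contains an unbalanced circuit $D$. Map each vertex of $P$ to the vertex of $B$ nearest in $R$ to its neighbor. This map is not constant, as $G[Y]+st$ has no cutvertex. So the ends of some edge $uv$ of $P$ have different images. Join these images to $D$ by two disjoint paths in $B$. The two arcs of $D$ give $(u,v)$-paths of both signs.
\end{proof}

\begin{lemma}\label{LE:cubic}
It suffices to prove Theorem~\ref{THM:pocket} for connected cubic signed graphs.
\end{lemma}

\begin{proof}
Components can be treated separately, isolated vertices and balanced circuits are trivial, and vertices of degree two can be suppressed. Let $v$ have degree $d\ge4$. Take a large cyclically $5$-edge-connected cubic graph $W_0$ with an induced matching of size $d$. Subdivide each edge of the matching once to obtain an all-positive graph $W$. Form $G'$ by replacing $v$ with $W$, attaching one half edge of $v$ to each subdividing vertex.

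A nowhere-zero flow of $G$ extends over $W$, and becomes nowhere-zero after adding a large multiple of a nowhere-zero flow of $W$. So $G'$ is flow-admissible. A $6$-NZF of $G'$ restricts to one of $G$. It remains to turn disjoint pockets of $G'$ into disjoint pockets of $G$.

A pocket $S$ of $G'$ splits $W$ into two parts joined by at most four edges. One part, the small one, contains at most two vertices of $W_0$. Each of its components in $W$ is a tree with at most one subdividing vertex.

If $S\cap V(W)$ is the small part, these trees are pendant in $G'[S]$, and deleting them leaves a pocket. Otherwise add the small part to $S$, which does not increase the number of legs, and contract $W$ to $v$. The second case occurs for at most one member of a disjoint family, so the resulting pockets of $G$ are disjoint.
\end{proof}

\section{Proofs of Theorems~\ref{THM:pocket} and~\ref{THM:main} and Corollary~\ref{COR}}\label{SEC:proof}

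We begin with the strongest statement.

\medskip\noindent
{\bf Theorem~\ref{THM:pocket}.} {\it Every flow-admissible signed graph without six pairwise disjoint pockets admits a nowhere-zero $6$-flow.}

\begin{proof}
Suppose not. By Lemma~\ref{LE:cubic} we may choose a connected cubic counterexample $G$ with the fewest vertices. Write $V=V(G)$, and let $\mu(X)$ be the largest number of disjoint pockets of $G$ contained in $X$. Over any family of disjoint sets the values of $\mu$ sum to at most $5$.

A {\em loop vertex} is a vertex with a negative loop. A {\em lollipop} is a set with two legs that consists of a loop vertex and its neighbor. A {\em bead} is a $2$-edge-connected set $K$ with two legs and $\mu(K)=1$. A bead contains no loop vertex, and its legs are at distinct vertices. The smallest bead is an unbalanced digon.

The first reduction is standard; compare~\cite{DNS}.

\begin{claim}\label{CL:balanced}
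A connected balanced set with one, two or three legs is a single vertex with three legs.
\end{claim}

\begin{proof}
One leg is impossible by Lemma~\ref{LE:adm}. Suppose that $X$ has two or three legs and $|X|\ge2$, and switch it to be all-positive. Let $\beta$ have entries in $\{\pm1,\dots,\pm5\}$ that sum to zero. We first find a modular flow on $X$ of which $\beta$ is a lift.

If all entries are even, then modulo $6$ both $\beta$ and the boundary given by Lemma~\ref{LE:even} are $\pm(2,-2)$ or $\pm(2,2,2)$. If two entries are odd, take a through path between those legs. Choose a background with the right value on the third leg, if there is one, and give one end of the path its prescribed value. The other end is then correct because the legs sum to zero.

The lift $\beta$ fits, $\|\beta\|\le10$, and all defects in $X$ are zero. By Lemma~\ref{LE:lift}, $X$ realizes $\beta$. Now contract $X$, and suppress the new vertex if it has degree two. The resulting smaller cubic graph is flow-admissible and has no six disjoint pockets. Its $6$-NZF extends to $G$, a contradiction.
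\end{proof}

\begin{claim}\label{CL:small}
Let $X$ be connected with $\mu(X)=1$. If $X$ has one leg, it is a loop vertex. If $X$ has two legs, it is a lollipop or a bead.
\end{claim}

\begin{proof}
Suppose $X$ has one leg. By Lemma~\ref{LE:bridge} and negation, each of $\pm2,\pm4$ is a fitting lift for some modular flow on $X$. Disjoint connected subsets of $X$ have total defect at most $4$, so $X$ realizes all four values by Lemma~\ref{LE:lift}. Replacing $X$ by a loop vertex preserves flow-admissibility and does not increase the number of disjoint pockets. By minimality $|X|=1$.

Suppose $X$ has two legs and $G[X]$ has a bridge. Its two sides cannot both have two legs, since both would be pockets by Claim~\ref{CL:balanced}. So one side has one leg and is a loop vertex. The other has three legs and is not a pocket, so it is a single vertex by Claim~\ref{CL:balanced}.
\end{proof}

\begin{claim}\label{CL:nested}
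If two beads $K,L$ intersect, then one contains the other or $K\cup L=V$.
\end{claim}

\begin{proof}
If neither contains the other, then at least two edges join $K\cap L$ to $K\setminus L$, and at least two join it to $L\setminus K$. These exhaust $\delta(L)$ and $\delta(K)$, so $K\cup L$ has no legs.
\end{proof}

Call a modular flow on a set $X$ {\em clean} if no bead contained in $X$ has values $\pm1$ on both legs. The next claim is the main construction.

\begin{claim}\label{CL:bead}
Let $K$ be a bead with legs $a,b$, in either order.

(1) For all $\alpha,\alpha'\in\{\pm2\}$ there is a clean flow on $K$ with boundary $(\alpha,\alpha')$.

(2) For each $\gamma\in\{\pm1\}$ there are clean flows on $K$ of both parities with boundary $(3,\gamma)$.
\end{claim}

\begin{proof}
Let $s,t$ be the vertices of $a,b$. We use induction on $|K|$.

Suppose first that $K$ contains no smaller bead. Then every modular flow with one of the stated boundaries is clean. By Claims~\ref{CL:balanced} and~\ref{CL:small}, every nonempty proper subset of $K$ has at least three legs.

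Since $K$ is $2$-edge-connected and unbalanced, some unbalanced circuit of $G[K]$ passes through $s$. Take a background for it, negate it if necessary so that $b$ has value $\alpha'$, and give $a$ the value $\alpha$. Lemma~\ref{LE:background}(3) proves (1).

By Lemmas~\ref{LE:chord} and~\ref{LE:background}, there is a through path with nonzero load. Starting it with the value $3$, and negating if necessary, gives a modular flow $\phi$ with boundary $(3,\gamma)$. Delete from $G[K]$ the edges of value $3$, and consider the component containing $t$. Modulo $3$ it carries a flow with exactly one nonzero leg, so it contains an unbalanced circuit. Adding $3$ on this circuit creates no zero and changes the parity. This proves (2).

Now let $L$ be a maximal bead properly contained in $K$. Any two beads in $K$ intersect because $\mu(K)=1$. By Claim~\ref{CL:nested}, $L$ contains every bead properly contained in $K$.

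Put $M=K\setminus L$. As $K$ is $2$-edge-connected, both edges of $\delta(L)$ end in $M$, and $M$ is connected and contains $s$ and $t$. Thus $M$ has four legs $a,b,x,y$, where $x,y$ lead to $L$. It is not a pocket, so we may switch it to be all-positive. By induction, it suffices to find modular flows on $M$ with the prescribed values on $a,b$, in which $x,y$ are both even or have the values $3$ and $\pm1$. For (2) we need the second alternative, and then $L$ supplies both parities.

For (2), Menger's theorem gives disjoint through paths of $M$, say from $a$ to $x$ and from $b$ to $y$. Take a background for their union. Their loads are $\Delta$ and $-\Delta$, because $M$ is all-positive. The values $3$ on $a$ and $\gamma$ on $b$ give
$$\phi(x)=3-\Delta,\qquad \phi(y)=\Delta-\gamma .$$
If $\Delta=0$, these values are $3$ and $-\gamma$. Otherwise negate the background if necessary so that $\Delta=\gamma+3$, and the values are $-\gamma$ and $3$.

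For (1) with $\alpha'=\alpha$, take a through path from $x$ to $y$ that contains $s$. Choose a background with value $\alpha$ on $b$ and on $a$, and put $\phi(x)=3$. The four legs sum to zero, so $\phi(y)=3-2\alpha=\pm1$.

For (1) with $\alpha'=-\alpha$, suppose first that $G[M]$ has a bridge. Its two sides have six legs in total, so $M=\{s,t\}$ by Claim~\ref{CL:balanced}. Give all half edges at $s$ the value $\alpha$, and all half edges at $t$ the value $-\alpha$. If there is no bridge, take a circuit of $G[M]$ through $s$ and the vertex of $x$. Choose a background with $\phi(b)=-\alpha$, and set $\phi(a)=\alpha$ and $\phi(x)=-\phi(y)$. The load of the circuit equals the sum of the four legs, which is zero. So Lemma~\ref{LE:background}(2) applies.
\end{proof}

\begin{claim}\label{CL:necklace}
$V$ cannot be partitioned into beads.
\end{claim}

\begin{proof}
For a clean flow on a bead, disjoint connected subsets have total defect at most $2$, by Lemma~\ref{LE:defect} and Claim~\ref{CL:small}. Hence Claim~\ref{CL:bead}(2) and Lemma~\ref{LE:lift} show that every bead realizes $(\pm3,\pm1)$ and $(\pm3,\pm5)$, with all signs and in both orders.

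Suppose $V$ is partitioned into $k$ beads. They are arranged in a ring. If $k$ is even, give the edges between them the absolute values $1$ and $3$ alternately. This extends to a $6$-NZF.

If $k$ is odd, choose one bead $K$. By Lemma~\ref{LE:background}(1), whatever the load of a through path, $K$ has a modular flow with values $\pm1$ on both legs. Some lift with absolute values $(1,1)$ or $(1,5)$ fits. It is realized by Lemma~\ref{LE:lift}, since $6+4<12$. Give the other $k-2$ edges of the ring the absolute values $3,1,3,\dots,1,3$. Every other bead now has exactly one leg of absolute value $3$, and again we obtain a $6$-NZF of $G$.
\end{proof}

Call a modular flow of $G$ {\em tame} if it is clean and every loop is odd. The value of a loop is never $3$, since the other edge at its vertex is nonzero. So adding $3$ to a loop is always allowed, and every clean flow can be made tame, possibly changing its parity.

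\begin{claim}\label{CL:tame}
For a tame flow, $\df(S)\le2\mu(S)$ for every connected $S\subsetneq V$. Consequently no tame flow has parity $0$.
\end{claim}

\begin{proof}
By Lemma~\ref{LE:defect}, the inequality can fail only if $\df(S)=4$ and $\mu(S)=1$. By Claim~\ref{CL:small} and cleanness, $S$ is then a loop vertex, or a lollipop whose legs have values $\pm1$. Represent each value at $S$ by $\pm1$ or $\pm2$. Since the loop is odd, every vertex of $S$ has absolute values $1,1,2$, and so these integers form a flow on $S$. Hence the only lift of norm $2$ fits, a contradiction.

It follows that disjoint connected sets have total defect at most $10$. If the parity were $0$, Lemma~\ref{LE:lift} with $X=V$ would give a $6$-NZF of $G$.
\end{proof}

A bead $K$ is {\em cyclic} if $V\setminus K$ is connected. The two edges leaving any other bead are bridges, and are even in every modular flow of $G$.

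\medskip\noindent
{\bf Case 1.} $G$ has a cyclic bead.

The maximal cyclic beads are pairwise disjoint. Indeed, if two of them, $K$ and $L$, intersect, then $V\setminus K\subseteq L$ by Claim~\ref{CL:nested}. Then $V\setminus K$ is a bead by Claims~\ref{CL:balanced} and~\ref{CL:small}, contrary to Claim~\ref{CL:necklace}.

Let $R$ be the set of vertices outside these beads. Contract each maximal cyclic bead and each component of $G[R]$, and take a circuit through one of the beads. Let $K_1,\dots,K_j$ be the beads on it in order, with $K_{j+1}=K_1$. The circuit goes from $K_i$ to $K_{i+1}$ either along a single edge or through a component of $G[R]$. Let $P_i$ be that edge, or a corresponding through path of that component. By Claim~\ref{CL:necklace} at least one component is used, so we may assume that $P_j$ runs through a component $X$.

We show that $P_j$ and its background can be chosen with nonzero load. Join the two end legs of $P_j$ into a new edge $e$, and let $B$ be the maximal $2$-edge-connected subgraph of $G[X]+e$ containing $e$.

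Suppose that some vertex $v$ of $B$ has a half edge $h$ outside $B$. Choose $P_j$ through $v$. Either $h$ is another leg of $X$, or it belongs to a bridge of $G[X]+e$. Negating the background on that leg, or on that bridge and everything beyond it, changes the load by $\pm4$. So one of the two loads is nonzero.

Otherwise $G[X]+e$ is a $2$-edge-connected cubic graph, so $X$ has two legs and no subset of $X$ has exactly one leg. Take a minimal connected $Y\subseteq X$ with two legs. It is unbalanced by Claim~\ref{CL:balanced}, and Lemma~\ref{LE:chord} applies to it. Choose $P_j$ to meet $Y$, and replace its part in $Y$ by the path of that lemma. The unbalanced chord gives a nonzero load.

Choose backgrounds in the other components of $G[R]$, using Lemma~\ref{LE:even} for those not on the circuit. Give the value $\pm2$ to every edge that joins two maximal cyclic beads off the circuit. All such beads now have even legs, and we complete them by Claim~\ref{CL:bead}(1).

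An odd value at the start of $P_i$ determines an odd value at its end, and this is a permutation of $\{1,3,5\}$. For $P_j$ the permutation does not fix $3$. Start $P_1$ with $3$. For $i=2,\dots,j$, start $P_i$ with $3$ if $P_{i-1}$ ends with $\pm1$, and with $1$ or $-1$ if $P_{i-1}$ ends with $3$.

We can arrange that $P_j$ does not end with $3$. This is automatic if it starts with $3$, and otherwise at most one of the two starting values is excluded. So each $K_i$ has one leg of value $3$ and one of value $\pm1$, and we complete it by Claim~\ref{CL:bead}(2).

The resulting flow is clean. Make every loop odd, and then choose the parity inside $K_1$ so that the whole flow has parity $0$. This contradicts Claim~\ref{CL:tame}.

\medskip\noindent
{\bf Case 2.} $G$ has no cyclic bead.

Now every modular flow of $G$ is clean. If $G$ has no loop, Lemma~\ref{LE:DeVos} contradicts Claim~\ref{CL:tame}. If $G$ has exactly one loop vertex $v$, take a modular flow of parity $1$ on $V\setminus\{v\}$ by Lemma~\ref{LE:bridge}. Completing it with an odd loop gives a tame flow of parity $0$, again a contradiction.

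So $G$ has two loop vertices $v_1,v_2$. Take a tame flow $\phi$, which has parity $1$ by Claim~\ref{CL:tame}. Form $G'$ by deleting their two loops and joining $v_1$ to $v_2$ by an unbalanced digon. As in Lemma~\ref{LE:background}(3), $\phi$ extends over the digon with odd values. Two odd negative edges have been replaced by one, so the new flow has parity $0$.

Consider disjoint connected proper subsets of $V$ in $G'$. There are three kinds.
\begin{itemize}
\item At most one contains both $v_1$ and $v_2$, and its defect is at most $4$.
\item A set containing exactly one of $v_1,v_2$ has both edges of the digon in its cut, and at least one further edge because $G$ is connected. By (\ref{EQ:digon}) all its lifts have norm greater than $4$, so its defect is zero.
\item The other sets have the same defects as in $G$. Since $\{v_1\}$ and $\{v_2\}$ are pockets of $G$, Claim~\ref{CL:tame} bounds their total defect by $2(5-2)=6$.
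\end{itemize}

The total is at most $10$, so by Lemma~\ref{LE:lift} the graph $G'$ has a $6$-NZF congruent to the modular flow. The edge at $v_i$ that is not in the digon has value $\pm2$ or $\pm4$. Restore the two loops, each with the value $\pm1$ or $\pm2$ required by (F2). This is a $6$-NZF of $G$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Every pocket contains an unbalanced circuit, so six disjoint pockets would give six vertex-disjoint unbalanced circuits. Apply Theorem~\ref{THM:pocket}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
In case (1), a set of at most five vertices meets every unbalanced circuit. In case (2), vertex-disjoint one-sided circuits have disjoint neighborhoods that are M\"obius bands, and a surface with $k$ crosscaps contains at most $k$ disjoint M\"obius bands. In both cases Theorem~\ref{THM:main} applies.
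\end{proof}

\end{document}
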